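\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Quantum Cloning, Local Hidden Variables and Teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two clones produced by the Buzek-Hillery copying machine are known to
satisfy the Bell-CHSH inequality when the machine parameter $\xi$ is at most
$1/(2\sqrt2)$. We prove that for $1/6\le\xi\le0.245$ and every input they
satisfy \emph{all} Bell inequalities, with arbitrary generalized measurements
on both sides. The range extends to $\xi\le0.297$ if one side measures
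projectively. It contains the universal cloner, whose output is entangled and
has rank two, so Gisin's theorem already fails at rank two. Our model also
proves, for every $N\ge5$, the conjecture of Brunner and V\'ertesi that the
$N$-qubit W state does not have maximal persistency of nonlocality. Further, all
states near the output of the universal cloner are local, which shows that two
pure steered states do not force Bell nonlocality. Some of the local outputs are
teleportation channels that beat the classical limit.
\end{abstract}

\section{Introduction}

Teleportation \cite{ben} transfers an unknown qubit by means of a shared
entangled pair and classical messages. Without entanglement the average fidelity
cannot exceed $2/3$. Popescu \cite{pop} asked how beating this limit is related
to violating a Bell inequality. One direction is understood: a two qubit state
which violates the Bell-CHSH inequality beats the limit \cite{h96}.

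To know that a state violates no Bell inequality, one needs a local hidden
variable model for all measurements. Gisin's theorem \cite{gisin} excludes such a
model for pure entangled states. Werner \cite{werner} found one for noisy
singlets under projective measurements, and Barrett \cite{barrett} treated
generalized measurements (POVMs). Recently Zhang, Zang, Bai and Chen \cite{zzbc}
showed that the two kinds of measurement give the same locality threshold for
noisy singlets. These states have full rank, and so do the entangled two qubit
states obtained from them by local channels. A local entangled state of rank
three was given by Hirsch \textit{et al.} \cite{alg}. We know of no earlier
example of rank two. The usual construction, through local hidden quantum states,
cannot give one, because every entangled two qubit state of rank two is steerable
in both directions \cite{zc}. Song and Bae \cite{sb} showed that one pure steered
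state makes an entangled two qubit state steerable, and asked whether two pure
steered states imply Bell nonlocality.

The copying machine of Buzek and Hillery \cite{bh} leads directly to these
questions. It has a parameter $\xi\in[1/6,1/2]$, and $\xi=1/6$ is the universal
cloner. Adhikari, Ganguly, Chakrabarty and Choudhury \cite{agcc} showed that the
two clones violate the Bell-CHSH inequality exactly when $\xi>1/(2\sqrt2)$, and
beat the classical limit in standard teleportation exactly when $\xi>1/4$. Their
analysis leaves all other Bell inequalities open.

For the input $\ket0$ the clones are in the state
\begin{equation}\label{W}
\rho_W(p)=p\proj{+}+(1-p)\proj{00},\qquad
\ket+=\tfrac1{\sqrt2}(\ket{01}+\ket{10}),
\end{equation}
with $p=2\xi$. For $p=2/N$ this is also the state of any two qubits of the
$N$-qubit W state. Brunner and V\'ertesi \cite{bv} conjectured that $\rho_W(p)$
has a local model for some $p>0$, and that the persistency of nonlocality of the
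W state is smaller than $N-1$. The persistency is the least number of qubits whose
loss leaves a local state. They noted that $\rho_W(2/N)$ satisfies the Bell
inequalities with fewer than $N$ settings per party. The later upper bounds of
\cite{div} also restrict the number of settings.

In this work we construct local models for the clones with no restriction on the
number of settings or outcomes. They come from two sufficient conditions for
locality which apply to general two qubit states, including states steerable in
both directions. Section 2 proves these conditions, applies them to the clones,
and draws the consequences for the questions above and for teleportation.
Section 3 summarizes the results and states what is left open.

\section{Local models for the output of the Buzek-Hillery machine}

The machine acts as
\begin{equation}
\ket i\ket0\ket Q\longrightarrow\ket i\ket i\ket{Q_i}
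+(\ket0\ket1+\ket1\ket0)\ket{Y_i}\qquad(i=0,1).
\end{equation}
As in \cite{bh,agcc}, $\langle Y_i|Y_i\rangle=\xi$,
$\langle Q_i|Q_i\rangle=1-2\xi$ and
$\langle Y_0|Q_1\rangle=\langle Y_1|Q_0\rangle=(1-2\xi)/2$, and the other pairs
of machine vectors are orthogonal. Let the input be $\alpha\ket0+\beta\ket1$,
with complex $\alpha,\beta$ and Bloch vector $n$. Throughout we put $p=2\xi$.

We write a Hermitian two qubit operator of unit trace as
\begin{equation}\label{bloch}
\frac14\Big[I\otimes I+r\cdot\sigma\otimes I+I\otimes s\cdot\sigma
+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j\Big].
\end{equation}
Tracing out the machine leaves the clones in the state $\rho(p,n)$ given by
\begin{equation}\label{out}
r=s=(1-p)\,n,\qquad T=\operatorname{diag}(p,\,p,\,1-2p).
\end{equation}
In particular $\rho(p,\hat z)=\rho_W(p)$. This state is entangled for all $p>0$,
since its partial transpose has the principal minor $-p^2/4$ \cite{ppt}. For the
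universal cloner $T=I/3$, so every output is equivalent to $\rho_W(1/3)$ under
local unitaries. For $p>1/2$ the output is entangled for every input, since its
overlap with $\ket+$ is $p$.

Alice holds the first qubit and Bob the second. A state $\rho$ is \emph{local}
for given classes of measurements $E=(E_a)$ and $F=(F_b)$ if
\begin{equation}\label{lhv}
\tr[(E_a\otimes F_b)\rho]=\int d\nu(\lambda)\,p_A(a|E,\lambda)\,p_B(b|F,\lambda),
\end{equation}
where $p_A,p_B$ are probability distributions and the probability measure $\nu$
does not depend on the measurements. We call $\rho$ \emph{Bell local} if this
holds for all POVMs with finitely many outcomes. Locality is preserved by mixing
and by local unitaries.

\head{Theorem.} {\it
\begin{enumerate}
\item[(i)] For $1/6\le\xi\le0.297$ and every input, the output is local for all
POVMs on one clone and all projective measurements on the other.
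\item[(ii)] For $1/6\le\xi\le0.245$ and every input, the output is Bell local.
\item[(iii)] If $|\alpha|=|\beta|$, the output is Bell local for
$1/6\le\xi\le0.265$.
\item[(iv)] Every two qubit state sufficiently close to an output of the
universal cloner is Bell local.
\end{enumerate}}

We first derive the two conditions for locality, and then prove the four parts as
separate cases.

Let $\omega$ be an operator of the form (\ref{bloch}). An effect
$E=tI+e\cdot\sigma$ of Alice gives Bob the conditional operator
\begin{equation}\label{cond}
\Phi_\omega(E)=\tr_A[(E\otimes I)\omega]=\tfrac12(PI+v\cdot\sigma),\qquad
P=t+r\cdot e,\quad v=ts+T^{t}e.
\end{equation}
We call $\omega$ \emph{admissible} if $\Phi_\omega(E)\ge0$ whenever $E\ge0$.
Every state is admissible, but an admissible operator need not be positive. Let
$\av{\cdot}$ be the uniform average over unit vectors $\lambda\in\mathbb R^3$,
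and define
\begin{equation}
J(\omega)=\av{\max\{|s\cdot\lambda|,\ |T\lambda|\}}.
\end{equation}

\head{Proposition 1.} {\it If $\omega$ is admissible and $J(\omega)\le1/2$, then
$\omega$ has a model (\ref{lhv}) for all POVMs of Alice and all projective
measurements of Bob.}

\pf Put $\mu(\lambda)=\max\{|s\cdot\lambda|,|T\lambda|\}+\frac12-J(\omega)$. This
is an even function with average $1/2$. The hidden variable is a unit vector
$\lambda$ whose density with respect to the uniform distribution is
\[
D(\lambda)=2\mu(\lambda)+2\,s\cdot\lambda .
\]
Clearly $D\ge0$ and $\av D=1$. When Bob measures $m\cdot\sigma$, with $|m|=1$, he
answers $\operatorname{sgn}(m\cdot\lambda)$.

Let Alice measure $(E_a)$, and let $P_a,v_a$ be given by (\ref{cond}). Then
$\sum_aP_a=1$ and $\sum_av_a=s$, and admissibility gives $|v_a|\le P_a$. We have
$v_a\cdot\lambda=\frac12\tr(E_aH)$ with
$H=(s\cdot\lambda)I+(T\lambda)\cdot\sigma$. Hence
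\[
\sum_a|v_a\cdot\lambda|\le\tfrac12\tr|H|
=\max\{|s\cdot\lambda|,|T\lambda|\}\le\mu(\lambda).
\]
So $R(\lambda)=\mu(\lambda)-\sum_a|v_a\cdot\lambda|$ is even and nonnegative.
Since $\av{|v\cdot\lambda|}=|v|/2$, we have $2\av R=\sum_a(P_a-|v_a|)$. There is
therefore a probability distribution $(\pi_a)$ with $2\pi_a\av R=P_a-|v_a|$.
Define
\[
D_a(\lambda)=2\,v_a\cdot\lambda+2|v_a\cdot\lambda|+2\pi_aR(\lambda)\ge0 .
\]
Then $\sum_aD_a=D$, whichever POVM Alice has chosen. She answers $a$ with
probability $D_a(\lambda)/D(\lambda)$, and arbitrarily where $D$ vanishes.

By construction $\av{D_a}=P_a$. The odd part of $D_a$ is $2v_a\cdot\lambda$, and
$\av{\lambda\operatorname{sgn}(m\cdot\lambda)}=m/2$. Thus
$\av{D_a\operatorname{sgn}(m\cdot\lambda)}=v_a\cdot m$. The outcomes $(a,\pm)$
therefore occur with probability $(P_a\pm v_a\cdot m)/2$, as (\ref{cond})
requires.\eop

Bob's rule and the first two terms of $D_a$ form the Kochen-Specker model of a
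qubit \cite{ks}. That model was used for inefficient detectors in \cite{gg}.
Renner and Quintino \cite{rq} applied it to Bob's conditional states in order to
simulate entangled qubits with communication. Here the even term $R$, which is
uncorrelated with Bob's answer, removes the dependence on Alice's setting, so no
communication is needed. For Bell diagonal states, $J\le1/2$ is the known
condition for unsteerability \cite{tstate}. The gain comes from states with
nonzero Bloch vectors.

We shall evaluate $J$ with the following bound.

\head{Lemma 1.} {\it Suppose that the largest singular value of $T$ is at most
$L$ and the smallest is at most $\ell$, where $0<\ell<L$ and $\ell\le|s|$. Put
$d=\sqrt{L^2-\ell^2}$. Then}
\begin{equation}\label{J}
2J(\omega)\le|s|+\frac{L^2}{d}\arctan\frac d{|s|}.
\end{equation}

\pf For a suitable unit vector $m$ we have
$|T\lambda|\le g(\lambda):=\sqrt{L^2-d^2(m\cdot\lambda)^2}$. Put
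$u_0=L/\sqrt{d^2+|s|^2}\le1$ and $h=|s|u_0$. With $x_+=\max\{x,0\}$,
\[
\max\{|s\cdot\lambda|,g\}\le h+(|s\cdot\lambda|-h)_++(g-h)_+ .
\]
The average of the right side does not depend on $m$, so we may compute it with
$m$ parallel to $s$. Then $|s\cdot\lambda|$ increases and $g$ decreases with
$u=|m\cdot\lambda|$, and both equal $h$ at $u=u_0$. The two sides are therefore
equal in this position. As $u$ is uniform on $[0,1]$,
\[
J\le\int_0^{u_0}\sqrt{L^2-d^2u^2}\,du+\int_{u_0}^1|s|u\,du
=\frac{|s|}2+\frac{L^2}{2d}\arcsin\frac{d\,u_0}{L},
\]
which is (\ref{J}).\eop

Next we allow Bob to use POVMs. White noise with visibility $\sqrt{2/3}$ turns
every qubit POVM into a mixture of projective measurements. Such simulations have
been used to extend local models to POVMs \cite{osz,kg,zzbc}. White noise is of
no use for a state such as $\rho_W(p)$, which has a pure conditional state. The
next lemma covers noise that can leave a state pure. We write $\Lambda^*$ for the
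adjoint of a map $\Lambda$, and count a measurement with one certain outcome as
projective.

\head{Lemma 2.} {\it Let $\Lambda$ be an invertible, trace preserving linear map
on the Hermitian $2\times2$ matrices. Suppose that, for some $0<\eta\le2/3$,
\begin{equation}\label{det}
\det\Lambda(X)\ge\eta\det X\qquad\mbox{for all Hermitian }X.
\end{equation}
Then for every POVM $(F_b)$, the family $(\Lambda^*(F_b))$ is a convex
combination of projective measurements.}

\pf Fix the set of outcomes. The mixtures of projective measurements form a
compact convex set. By the separation theorem it suffices to find, for any
Hermitian matrices $X_b$, a projective measurement $(\Pi_b)$ such that
\begin{equation}\label{goal}
\sum_b\tr(\Pi_bX_b)\ge\max_{{\rm POVMs}\ N}\ \sum_b\tr[N_b\Lambda(X_b)].
\end{equation}
Let $N$ be an extremal POVM attaining the maximum. If one of its elements is $I$,
take $\Pi=N$. Otherwise $N$ has at most four nonzero elements, all of rank one
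\cite{dar}. Write them as $N_b=t_b(I+y_b\cdot\sigma)$, where $|y_b|=1$,
$\sum t_b=1$ and $\sum t_by_b=0$. Two of them, which we label $1$ and $2$,
satisfy $y_1\cdot y_2\le-1/3$. Indeed, if there were no such pair, then
\[
0=\Big|\sum t_by_b\Big|^2>\sum t_b^2-\tfrac13\Big(1-\sum t_b^2\Big)\ge0,
\]
where the last step uses $\sum t_b^2\ge1/4$.

By the optimality conditions for a POVM \cite{ykl}, there is a Hermitian $Y$ such
that $Z_b=Y-\Lambda(X_b)\ge0$ and $Z_bN_b=0$ for all $b$. The maximum in
(\ref{goal}) equals $\tr Y$. For $b=1,2$ it follows that
$Z_b=c_b(I-y_b\cdot\sigma)$ with $c_b\ge0$. Since $\Lambda$ preserves the trace,
$\Lambda^{-1}(Z_b)=c_bI+w_b\cdot\sigma$ for some vector $w_b$. Applying
(\ref{det}) to $X=\Lambda^{-1}(Z_1-Z_2)$ gives
\[
-2c_1c_2(1-y_1\cdot y_2)\ge\eta\big[(c_1-c_2)^2-|w_1-w_2|^2\big].
\]
As $1-y_1\cdot y_2\ge4/3\ge2\eta$, we obtain $|w_1-w_2|\ge c_1+c_2$.

Choose a unit vector $m$ with $m\cdot(w_1-w_2)=|w_1-w_2|$. Let
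$\Pi_1=(I-m\cdot\sigma)/2$ and $\Pi_2=(I+m\cdot\sigma)/2$, and let the other
$\Pi_b$ vanish. Using $X_b=\Lambda^{-1}(Y)-\Lambda^{-1}(Z_b)$, we find
\[
\sum_b\tr(\Pi_bX_b)=\tr Y-c_1-c_2+|w_1-w_2|\ge\tr Y .
\]
This proves (\ref{goal}).\eop

A similar use of duality appears in \cite{zzbc}. White noise with visibility
$\sqrt\eta$ satisfies (\ref{det}), and the tetrahedral POVM then shows that the
constant $2/3$ cannot be raised \cite{osz,kg}.

\head{Proposition 2.} {\it Let $\rho=({\rm id}\otimes\Lambda)(\omega)$, where
$\Lambda$ is as in Lemma 2, $\omega$ is admissible and $J(\omega)\le1/2$. Then
$\rho$ is Bell local.}

\pf We have $\tr[(E_a\otimes F_b)\rho]=\tr[(E_a\otimes\Lambda^*(F_b))\omega]$.
Bob privately draws a projective measurement from the mixture given by Lemma 2.
Both parties then follow the model of Proposition 1 for $\omega$.\eop

We now prove the Theorem. In parts (i) and (ii) it is enough to treat the upper
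endpoint $p_1$, for all inputs. Indeed, for $p\le p_1$ the state $\rho_W(p)$ is a
mixture of $\rho_W(p_1)$ and $\proj{00}$, and so it is local. This covers every
output with $p=1/3$. Since $\rho(p,n)$ is affine in $p$, the whole interval
$[1/3,p_1]$ follows. Once (ii) is known, part (iii) also reduces to its endpoint.

\head{Case-I: one side projective, $p=0.594$.}
We apply Proposition 1 to $\omega=\rho(p,n)$. In Lemma 1 we have $|s|=0.406$,
$L=0.594$ and $\ell=0.188$, so $d^2=0.317492$. Then $L^2/d<0.6263$ and
$\arctan(d/|s|)<\arctan1.388<0.947$. Hence
\[
2J<0.406+0.6263\times0.947<1 .
\]
This proves (i).

\head{Case-II: POVMs on both sides, $p=0.49$.}
Let $\Lambda$ be amplitude damping towards the input state,
\begin{equation}\label{ad}
\Lambda(x_0I+x\cdot\sigma)=x_0I+y\cdot\sigma,\qquad y=Mx+(1-\eta)x_0\,n .
\end{equation}
Here $M$ multiplies $n$ by $\eta$ and vectors orthogonal to $n$ by $\sqrt\eta$.
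Expanding both determinants gives
\begin{equation}\label{addet}
\det\Lambda(X)=\eta\det X+\frac{1-\eta}{\eta}\,(x_0-n\cdot y)^2 ,
\end{equation}
so (\ref{det}) holds. We take $\eta=2/3$ and
$\omega=({\rm id}\otimes\Lambda^{-1})(\rho(p,n))$. For use in Case-III we let
$1/3\le p\le4/7$ for the moment, and put
\[
k=3p-1\ge0,\qquad j=(1-p)/3 .
\]

(a) \textit{The operator $\omega$ is admissible.} It suffices to consider
$E=I+e\cdot\sigma$ with $|e|=1$. For the state $\rho(p,n)$, equation (\ref{cond})
gives $P=1+(1-p)\,n\cdot e$ and $v=(1-p)n+Te$. Put $u=1+n\cdot e$ and
$u'=1+n_ze_z$. Using $T=pI-k\hat z\hat z^t$, we find
\begin{align*}
P^2-|v|^2&=(1-p)^2u^2+(1-p)k\,(1+2n_ze_z+e_z^2)\ \ge\ (1-p)^2u^2+(1-p)k\,u'^2,\\
P-n\cdot v&=(1-2p)u+ku' .
\end{align*}
The Cauchy-Schwarz inequality now gives
\[
(P-n\cdot v)^2\le\Big[\frac{(1-2p)^2}{(1-p)^2}+\frac k{1-p}\Big](P^2-|v|^2)
=\frac{p^2}{(1-p)^2}(P^2-|v|^2)\le2(P^2-|v|^2).
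\]
By (\ref{addet}), the matrix $\Lambda^{-1}(PI+v\cdot\sigma)=2\Phi_\omega(E)$ has
nonnegative determinant. Its trace is positive, so it is positive semidefinite.

(b) \textit{The largest singular value.} By (\ref{ad}), Bob's Bloch vector and
the correlation matrix of $\omega$ are
\begin{equation}\label{prime}
s'=(1-\tfrac32p)\,n,\qquad T'=SM^{-1},\qquad
S=pI-K,\quad K=k\,\hat z\hat z^t+j\,nn^t .
\end{equation}
We claim that $\|T'\|^2\le\frac32p^2$. Since $M^2=\frac23(I-\frac13nn^t)$, this
is equivalent to
\begin{equation}\label{claim}
p^2I-S^2\ge\tfrac13p^2\,nn^t .
\end{equation}
Let $\theta$ be the angle between $n$ and $\hat z$, and let $\Gamma$ be the
projector on a plane containing both. The Cayley-Hamilton theorem in that plane
gives $K^2=(k+j)K-kj\sin^2\!\theta\;\Gamma$. Since $2p-k-j=2j$,
\[
p^2I-S^2=2pK-K^2=2j^2\,nn^t+jk\,(2\hat z\hat z^t+\sin^2\!\theta\;\Gamma).
\]
For every vector $x$ we have
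\[
(n\cdot x)^2\le(|x_z|+\sin\theta\,|\Gamma x|)^2
\le\tfrac32\,(2x_z^2+\sin^2\!\theta\,|\Gamma x|^2).
\]
Therefore $p^2I-S^2\ge(2j^2+\frac23jk)\,nn^t=\frac49p(1-p)\,nn^t$. This implies
(\ref{claim}) because $p\le4/7$.

(c) \textit{The value of $J$.} Now set $p=0.49$. From (\ref{prime}),
\[
|T'^{\,t}\hat z|^2=\tfrac32(1-2p)^2\sin^2\theta+(1-\tfrac52p)^2\cos^2\theta
\le0.225^2 .
\]
So Lemma 1 applies with $|s'|=0.265$, $L^2=0.36015$ and $\ell=0.225$, which give
$d^2=0.309525$. Then $L^2/d<0.648$ and $\arctan(d/|s'|)<\arctan2.1<1.127$. Hence
\[
2J(\omega)<0.265+0.648\times1.127<1 ,
\]
and Proposition 2 proves (ii).

\head{Case-III: balanced inputs, $p=0.53$.}
We use the same map $\Lambda$, so $\omega$ is admissible by (a). Here $n$ is
orthogonal to $\hat z$. By (\ref{prime}), $T'$ is diagonal in the basis
$n,\ \hat z\times n,\ \hat z$, with entries $2p-\frac12$, $\sqrt{3/2}\,p$ and
$\sqrt{3/2}\,(1-2p)$. The first entry, $0.56$, exceeds $|s'|=0.205$. Thus
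$|s'\cdot\lambda|\le|T'\lambda|$ for all $\lambda$, and
\[
J(\omega)^2\le\av{|T'\lambda|^2}=\tfrac13(0.3136+0.42135+0.0054)<\tfrac14 .
\]
Proposition 2 proves (iii).

\head{Case-IV: states near $\rho_0=\rho_W(1/3)$.}
Now the map $\Lambda$ has to be adapted to the state. A direct calculation shows
that $\Phi_{\rho_0}$ is invertible and that, for Hermitian $E$,
\begin{equation}\label{phi0}
\det\Phi_{\rho_0}(E)=\tfrac1{36}\det E+\tfrac19E_{00}^2,\qquad
\Phi_{\rho_0}(E)_{11}=\tfrac16E_{00}.
\end{equation}
We use the S-lemma \cite{slem}, which was applied to positive maps of this kind in
\cite{hild}. It says the following. Let $q_1,q_2$ be real quadratic forms, with
$q_1$ positive at some point and $q_2\ge0$ wherever $q_1\ge0$. Then
$q_2-wq_1\ge0$ everywhere for some $w\ge0$.

Let $\rho$ be a state near $\rho_0$, so that $\Phi_\rho$ is invertible. If
$\det E\ge0$, then $E$ or $-E$ is positive semidefinite, and so
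$\det\Phi_\rho(E)\ge0$. Hence there is $w\ge0$ such that
\[
G(Y):=\det Y-w\det\Phi_\rho^{-1}(Y)\ge0\qquad\mbox{for all Hermitian }Y .
\]
For $\rho_0$ the only such value is $w=1/36$. This follows from (\ref{phi0}) on
taking $E=\sigma_x$ and $E=\operatorname{diag}(\epsilon,1)$ with small
$\epsilon>0$. In general $0\le w\le\det\Phi_\rho(I)\le1/4$, and every limit point
of $w$ as $\rho\to\rho_0$ is a valid value for $\rho_0$. So $w\to1/36$ and
$G(Y)\to4Y_{11}^2$, however $w$ is chosen.

Put $Q(Y)=\det Y-\frac14G(Y)$. As $\rho\to\rho_0$,
\[
Q(I+y\cdot\sigma)\longrightarrow1-|y|^2-(1-y_z)^2
=\tfrac12\big[1-2y_x^2-2y_y^2-4(y_z-\tfrac12)^2\big].
\]
For $\rho$ close to $\rho_0$ we may therefore complete the square:
\[
Q(I+y\cdot\sigma)=\eta\,\big[1-|M^{-1}(y-c)|^2\big],\qquad M>0 .
\]
Here $\eta\to\frac12$, $c\to\frac12\hat z$ and
$M\to\operatorname{diag}(\frac1{\sqrt2},\frac1{\sqrt2},\frac12)$. Define
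\[
\Lambda(x_0I+x\cdot\sigma)=x_0I+(Mx+x_0c)\cdot\sigma,\qquad
\omega=({\rm id}\otimes\Lambda^{-1})(\rho).
\]
By homogeneity $Q(\Lambda(X))=\eta\det X$ for all $X$. We check the three
hypotheses of Proposition 2.

First, $\det\Lambda(X)\ge Q(\Lambda(X))$, so (\ref{det}) holds, and $\eta<2/3$
near $\rho_0$. Second, for $E\ge0$ the matrix $\Phi_\omega(E)$ has nonnegative
trace and
\[
\eta\det\Phi_\omega(E)=Q(\Phi_\rho(E))=w\det E+\tfrac34G(\Phi_\rho(E))\ge0 .
\]
So $\omega$ is admissible. Third, Bob's Bloch vector for $\omega$ tends to
$\hat z/3$, and the correlation matrix tends to
$\operatorname{diag}(\sqrt2/3,\sqrt2/3,0)$. The limit of $J(\omega)$ is thus at
most $\sqrt2/3<1/2$. This proves (iv) and completes the proof of the
Theorem.\eop

We turn to the consequences.

\head{W states.} We have shown that $\rho_W(p)$ is Bell local for all
$p\le0.49$. For $N\ge5$ we have $2/N<0.49$, so the $N$-qubit W state becomes
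local after the loss of $N-2$ qubits. This proves the conjecture of \cite{bv} that
$\rho_W(p)$ is local for some $p>0$, and its assertion about the persistency for
every $N\ge5$. Part (i) gives the same conclusion for $N=4$ when one party
measures projectively.

\head{Rank two and pure steered states.} For $0<p\le0.49$ the state $\rho_W(p)$
is entangled, Bell local and of rank two. By Gisin's theorem, two is therefore the
least rank of a Bell local entangled state. Next consider
\[
\rho_\epsilon=\tfrac13\proj++\tfrac23\proj{\phi_\epsilon},\qquad
\ket{\phi_\epsilon}=\frac{\ket{00}+\epsilon^2\ket{11}}{\sqrt{1+\epsilon^4}} .
\]
Its kernel contains the two vectors
$(\ket1\pm\epsilon\ket0)\otimes(\ket1\mp\epsilon\ket0)$. So Alice's outcomes
$\ket1\pm\epsilon\ket0$ steer Bob to the distinct pure states
$\ket0\pm\epsilon\ket1$, up to normalization. For small $\epsilon>0$ the state is
entangled, because entanglement is an open condition, and it is Bell local by
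(iv). This answers the question of \cite{sb} in the negative.

\head{Teleportation.} If a state has overlap $f$ with a maximally entangled
state, the standard scheme attains the fidelity $(2f+1)/3$ \cite{h99}. For the
clones we may take $f=2\xi$, which gives $(4\xi+1)/3$. Hence for
$1/4<\xi\le0.297$ every output beats the classical limit, although it violates no
Bell inequality as long as one side measures projectively. For balanced inputs
and $1/4<\xi\le0.265$ the output beats the limit and violates no Bell inequality
at all.

Even the universal cloner gives a useful channel if we allow the preprocessing of
Verstraete and Verschelde \cite{vv}. On $\rho_W(1/3)$ Alice applies the filter
$\operatorname{diag}(\frac14,1)$, and if it fails the parties prepare $\ket{01}$.
The filter succeeds with probability $7/32$, and that branch contributes $25/192$
to the overlap with $\ket+$. With no run discarded,
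$f=\frac{25}{192}+\frac12\cdot\frac{25}{32}=\frac{25}{48}$. This Bell local state
thus teleports with fidelity $49/72>2/3$.

\section{Conclusions}

It was known that the Buzek-Hillery clones satisfy the Bell-CHSH inequality over a
range of the machine parameter. We have shown that for $1/6\le\xi\le0.245$ they
satisfy every Bell inequality, for every input and all POVMs. The range grows to
$0.265$ for balanced inputs, and to $0.297$ when one party measures projectively.
Both larger ranges contain channels that are useful for standard teleportation.
The same models give Bell local entangled states of rank two, some with two pure
steered states, and prove the Brunner-V\'ertesi conjecture for five or more
qubits.

These statements concern one measurement on each qubit of a single copy. After
local filtering, $\rho_W(p)$ violates the Bell-CHSH inequality for every $p>0$
\cite{bv}. We have not determined the exact locality threshold, which lies between
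our bounds and $\xi=1/(2\sqrt2)\approx0.354$. In particular the conjecture remains
open for $N=3$, and for $N=4$ with POVMs on both sides.

\end{document}
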